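\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\wh}{\widehat}
\title[Relative covering radii and norm of $\RM(1,9)$]{The relative covering radii and the norm of the first-order Reed--Muller code in nine variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the covering radius of $\RM(1,9)$ inside every higher-order
Reed--Muller code $\RM(r,9)$. It is $240$ for $2\le r\le6$ and $242$ for
$7\le r\le9$. We also prove that $\RM(1,9)$ has norm $484$ and is
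therefore normal. More generally, if each coordinate is repeated an odd
number of times, the resulting code of length $L$ has covering radius
$L/2-14$ and norm $L-28$. These results strengthen the recent theorem that
$\RM(1,9)$ has covering radius $242$. They follow from a statement about
arbitrary functions on $\F_2^9$ with odd integer values: the largest and
smallest Walsh coefficients differ by at least $56$, and by at least $64$
when the associated Boolean function has degree at most six. We further
show that no Boolean function within distance four of $\RM(6,9)$ has
nonlinearity above $240$. The proofs combine a weighted Walsh inequality
for cubics with corrections supported on at most four points. Their only
computer-assisted input for the upper bounds is the known exclusion of
nonlinearity $244$.
\end{abstract}
\maketitle

\section{Introduction}
The Reed--Muller code $\RM(r,n)$ is the set of truth tables of Boolean
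functions $f:\F_2^n\to\F_2$ of algebraic degree at most $r$. The Hamming
distance from $f$ to $\RM(1,n)$ is its \emph{nonlinearity}. In terms of
the Walsh transform $W_f(a)=\sum_x(-1)^{f(x)+a\cdot x}$, it equals
\begin{equation}\label{eq:nl}
 \NL(f)=2^{n-1}-\tfrac12\|W_f\|_\infty .
\end{equation}
The \emph{covering radius} $\rho(\mathcal C)$ of a binary code is the
maximum of $d_H(u,\mathcal C)$ over all words $u$. Thus $\rho(\RM(1,n))$
is the largest nonlinearity in $n$ variables.

For $n=9$, quadratic functions reach $240$. Kavut and Y\"ucel
\cite{KY} found functions of degree seven and nonlinearity $242$. Li
\cite{Li}, Wang, Lou and Wang \cite{WLW}, and Hou, Sabo and Slaughter
\cite{HSS} recently proved that this value is optimal:
\begin{equation}\label{eq:known}
 \rho\bigl(\RM(1,9)\bigr)=242 .
\end{equation}

Two classical refinements of the covering radius are not determined by
\eqref{eq:known}. The first is the covering radius of $\RM(1,9)$
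\emph{in} $\RM(r,9)$,
\[
 \rho_r=\max\{\NL(f):\ f:\F_2^9\to\F_2,\ \deg f\le r\}.
\]
Hou \cite{Hou96} proved in 1996 that $\rho_4=240$, and the range $r\ge5$
is recorded as unknown in \cite{WLW}. The examples of \cite{KY} and
\eqref{eq:known} settle $r\ge7$. This leaves $r=5$ and $r=6$, and with
them the question of the least degree in which quadratic functions can be
beaten.

The second refinement is the \emph{norm} of Graham and Sloane \cite{GS}.
A coordinate $i$ splits a code $\mathcal C$ into the subcodes
$\mathcal C^i_0$ and $\mathcal C^i_1$ on which it equals $0$ and $1$. Put
\[
 N(\mathcal C)=\min_i\max_u
   \bigl(d_H(u,\mathcal C^i_0)+d_H(u,\mathcal C^i_1)\bigr).
\]
One always has $N(\mathcal C)\ge2\rho(\mathcal C)$, so an upper bound for
the norm is stronger than the corresponding bound for the covering radius.
The code is \emph{normal} if $N(\mathcal C)\le2\rho(\mathcal C)+1$. Hou's
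bound \cite{Hou97} gives $N(\RM(1,9))\le488$, whereas normality requires
at most $485$.

We determine both refinements.

\begin{theorem}[Main theorem]\label{thm:main}
The relative covering radii and the norm of $\RM(1,9)$ are
\[
 \boxed{\rho_r=\begin{cases}240,&2\le r\le6,\\242,&7\le r\le9,\end{cases}
 \qquad N\bigl(\RM(1,9)\bigr)=484.}
\]
In particular, $\RM(1,9)$ is normal. More generally, let $\mathcal C$ be
obtained from $\RM(1,9)$ by replacing each coordinate with an odd number
of copies, which may depend on the coordinate. If $\mathcal C$ has length
$L$, then
\[
 \rho(\mathcal C)=\frac L2-14,\qquad N(\mathcal C)=L-28 .
\]
\end{theorem}

The formula for $\rho(\mathcal C)$ says that $\RM(1,9)$ is \emph{stable}
in the sense of Kilby and Sloane \cite{KS}.

All parts of the theorem come from one spectral statement. Let
$V=\F_2^9$, and call $F:V\to\Z$ \emph{odd-valued} if $F(x)$ is odd for
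every $x$. The \emph{reduction} of such an $F$ is the Boolean function $f$
with $F\equiv(-1)^f\pmod4$. Write
\[
 \wh F(a)=\sum_{x\in V}F(x)(-1)^{a\cdot x},\qquad
 \width(F)=\max_a\wh F(a)-\min_a\wh F(a).
\]

\begin{theorem}[Spectra of odd-valued functions]\label{thm:spectral}
Let $F:V\to\Z$ be odd-valued, with reduction $f$.
\begin{enumerate}
\item[(a)] One has $\width(F)\ge56$.
\item[(b)] If $\deg f\le6$, then $\width(F)\ge64$.
\item[(c)] If $d_H(f,\RM(6,9))\le4$, then $\|\wh F\|_\infty\ge32$.
\end{enumerate}
In particular, every Boolean function within distance four of $\RM(6,9)$
has nonlinearity at most $240$.
\end{theorem}

The constant $56$ is attained by the signs of the functions in \cite{KY}.
The constants $64$ and $32$ are attained by the sign of
$x_1x_2+x_3x_4+x_5x_6+x_7x_8$. The upper bound in \eqref{eq:known} says
that no $\pm1$-valued function has its spectrum in $[-26,26]$. Part (a)
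excludes every interval of that length, for every odd-valued function.

The reason for working with odd-valued functions is that they remain
odd-valued when any even-valued function is added. This lets us round a
spectrum towards zero by changing a few values, without regard to their
signs. Under each hypothesis of Theorem~\ref{thm:spectral}, a
counterexample either violates Parseval's identity or can be rounded to an
odd-valued function with Walsh maximum at most $24$. A weighted inequality
for cubic spectra then forces the rounded function to take only the values
$\pm1$. At that point we apply the following result, which is the
computer-assisted part of \eqref{eq:known}.

\begin{theorem}[\cite{Li,WLW,HSS}]\label{thm:244}
No Boolean function in nine variables has nonlinearity $244$.
Equivalently, none satisfies $\|W_f\|_\infty\le24$.
\end{theorem}

Our method builds on those three papers. The analysis of successive binary
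digits of the spectrum, the cubic phase, and the majorants in
Section~\ref{sec:cubic} are taken from them. Our weighted inequality
extends their bound $\|W_h\|_1\le10240$ and the one-point refinement
$\|W_h\|_1+2|W_h(0)|\le10368$ of \cite{WLW,HSS}. Our corrections extend
the one-point flip of \cite[Theorem~1.2]{Li}.

\section{Walsh and integer-polynomial preliminaries}
For $F:V\to\Z$, put $E(F)=\sum_xF(x)^2$. Parseval's identity reads
\begin{equation}\label{eq:parseval}
 \sum_a\wh F(a)^2=512\,E(F).
\end{equation}
If $F$ is odd-valued, then $E(F)\ge512$, with equality exactly when $F$
takes only the values $\pm1$. For every Boolean function $h$, exchanging
the order of summation gives
\begin{equation}\label{eq:pairing}
 \sum_a(-1)^{h(a)}\wh F(a)=\sum_xF(x)W_h(x).
\end{equation}

The indicator of a point $x$ has transform $\chi_x(a)=(-1)^{a\cdot x}$.
This yields the following observation, which we use throughout.

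\begin{lemma}[Even corrections]\label{lem:correction}
If $F$ is odd-valued and $P$ is an integer combination of the characters
$\chi_x$, then $\wh F+2P$ is the transform of an odd-valued function. In
particular, this holds when $P$ is an integer multiple of $(-1)^\ell$ with
$\ell$ affine, and then only one value of $F$ changes.\qed
\end{lemma}

\subsection{Binary digits of the spectrum}
Treat the coordinates of $a$ as the integers $0$ and $1$, and write
$a^S=\prod_{i\in S}a_i$. From $\chi_x(a)=\prod_i(1-2a_ix_i)$ we obtain
\begin{equation}\label{eq:expansion}
 \wh F(a)=\sum_{S\subseteq\{1,\ldots,9\}}(-2)^{|S|}\sigma_S\,a^S,
 \qquad \sigma_S=\sum_{x:\ x_i=1\ (i\in S)}F(x).
\end{equation}

\begin{lemma}[Residue degrees]\label{lem:residue}
Let $F$ be odd-valued.
\begin{enumerate}
\item[(i)] The values of $\wh F$ are even and mutually congruent modulo $4$.
\item[(ii)] If $k\in\{2,3,4\}$ and $\wh F\equiv c\pmod{2^k}$ for a constant
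$c$, then $(\wh F-c)/2^k\bmod2$ has degree at most $k-1$.
\item[(iii)] If the reduction of $F$ has degree at most six, there are
$c\in4\Z$ and $b\in V$ such that
$\wh F(a)\equiv c+8\,(b\cdot a)\pmod{16}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|S|\le8$, the sum $\sigma_S$ has an even number of odd terms. Hence
the coefficient of $a^S$ in \eqref{eq:expansion} is divisible by
$2^{|S|+1}$. For $|S|=9$ it is divisible by $512$. This proves (i).

In (ii), the quotient is integer-valued, so by M\"obius inversion its
multilinear coefficients are integers. Those of degree at least $k$ are
even, by the divisibility just proved.

For (iii), let $f$ be the reduction and let $|S|\le2$. The face defining
$\sigma_S$ has dimension at least seven, so $f$ has even weight $w$ on it.
Therefore $\sigma_S\equiv2^{9-|S|}-2w\equiv0\pmod4$. The coefficients of
degree zero, one, and at least two in \eqref{eq:expansion} are thus
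divisible by $4$, $8$, and $16$, respectively.
\end{proof}

\begin{lemma}[Rounding at one point]\label{lem:round}
Let $F$ be odd-valued with $\wh F\equiv2\pmod4$. There are odd-valued
functions $F_-$ and $F_+$, each obtained by changing one value of $F$ by
$\pm2$, such that
\[
 \wh F_-\equiv0\pmod8,\qquad \wh F_+\equiv4\pmod8,\qquad
 \|\wh F_\pm\|_\infty\le\|\wh F\|_\infty+2 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:residue}(ii), $\ell=(\wh F-2)/4\bmod2$ is affine, and
$\wh F\equiv2(-1)^\ell\pmod8$. Define $F_\pm$ by
$\wh F_\pm=\wh F\pm2(-1)^\ell$.
\end{proof}

\subsection{Facts about low degrees}
We use two standard results \cite{MS}. A nonzero Boolean function of
degree at most two equals $1$ on at least a quarter of its domain. By
McEliece's theorem, $\sum_x(-1)^{h(x)}$ is divisible by
$2^{\lceil m/3\rceil}$ when $h$ has $m$ variables and degree at most
three. The second result gives the next lemma, which is
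\cite[Lemma~3.2]{Li}.

\begin{lemma}[Cubic residues]\label{lem:cubic-residue}
If $h:V\to\F_2$ has degree at most three, there are $c\in8\Z$ and $b\in V$
such that $W_h(x)\equiv c+16\,(b\cdot x)\pmod{32}$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:expansion} to $(-1)^h$. McEliece's theorem gives
$8\mid\sigma_S$ for $|S|\le2$ and $4\mid\sigma_S$ for $|S|\le5$. The
coefficients of degree zero, one, and at least two are therefore divisible
by $8$, $16$, and $32$, respectively.
\end{proof}

\section{A weighted Walsh norm bound for cubics}\label{sec:cubic}
A rounded function may have values of any odd size. We therefore need an
estimate for cubic spectra that allows an arbitrary odd weight at every
point.

\begin{theorem}[Weighted cubic bound]\label{thm:cubic}
If $h:V\to\F_2$ has degree at most three and $F$ is odd-valued, then
\begin{equation}\label{eq:weighted}
 \boxed{\sum_x|F(x)|\,|W_h(x)|\le2048+16\,E(F).}
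\end{equation}
\end{theorem}
\begin{proof}
We construct a function $m$ on $V$ such that
\begin{equation}\label{eq:majorant}
 \sum_xm(x)\le10240,\qquad
 \kappa|W_h(x)|\le m(x)+16(\kappa^2-1)
\end{equation}
for every $x$ and every positive odd integer $\kappa$. Taking
$\kappa=|F(x)|$ and summing then bounds the left side of
\eqref{eq:weighted} by $10240+16(E(F)-512)$, as required.

Suppose first that $16\mid W_h$, and put $v=W_h/16$. Then
$\sum_xv(x)^2=1024$. By Lemma~\ref{lem:cubic-residue}, the parity
$\varepsilon(x)\in\{0,1\}$ of $v(x)$ is an affine function.

If $\varepsilon$ is identically $1$, take $m=4(v^2+3)$. Its sum is
$10240$, and
\[
 m+16(\kappa^2-1)-16\kappa|v|=4\bigl((|v|-2\kappa)^2-1\bigr)\ge0,
\]
because $|v|-2\kappa$ is odd.

Otherwise $\varepsilon$ has weight at most $256$, and we take
$m=8(v^2+\varepsilon)$. Its sum is at most $10240$, and
\[
 m+8(\kappa^2-1)-16\kappa|v|
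   =8\bigl((|v|-\kappa)^2+\varepsilon-1\bigr)\ge0,
\]
because $|v|-\kappa$ is odd whenever $\varepsilon=0$. This implies
\eqref{eq:majorant}.

By Lemma~\ref{lem:cubic-residue}, the only other possibility is that
$W_h\equiv8\pmod{16}$ everywhere. In that case there is an affine $\ell$
such that $z=(-1)^\ell W_h/8$ satisfies $z\equiv1\pmod4$. Fourier
inversion and Parseval's identity give
\[
 \sum_xz(x)=\pm64,\qquad \sum_xz(x)^2=4096 .
\]
Take $m=(3z^2-2z+15)/2$, whose sum is at most $10048$. For $\kappa=1$, the
quantity $2(m-8|z|)$ equals $3(z-1)(z-5)$ if $z>0$ and $(3z+5)(z+3)$ if
$z<0$. Both are nonnegative for $z\equiv1\pmod4$. For $\kappa\ge3$,
\[
 8\kappa|z|-m\le(8\kappa+1)|z|-\tfrac32z^2
 \le\frac{(8\kappa+1)^2}{6}\le16(\kappa^2-1),
\]
where the last step is the inequality $32\kappa^2-16\kappa-97\ge0$. Thus
\eqref{eq:majorant} holds in every case.
\end{proof}

\section{Excluding Walsh maximum 24}

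\begin{proposition}[Rigidity at $24$]\label{prop:rigid}
If $F$ is odd-valued and $\|\wh F\|_\infty\le24$, then $F$ takes only the
values $\pm1$.
\end{proposition}
\begin{proof}
We first determine the spectrum, as in \cite[Proposition~5.1]{Li}. By
\eqref{eq:parseval}, the mean of $\wh F^2$ is at least $512$. If
$\wh F\equiv2\pmod4$, this mean is at most $22^2=484$. Hence $4\mid\wh F$,
and $\wh F/4\bmod2$ is affine. If that function were nonzero, the mean
would be at most $(20^2+24^2)/2=488$. Hence $8\mid\wh F$, and
$\wh F/8\bmod2$ has degree at most two. If it were not identically $1$, it
would vanish on at least a quarter of $V$, and the mean would be at most
$(16^2+3\cdot24^2)/4=496$. Consequently
\[
 \wh F(a)\in\{-24,-8,8,24\}\qquad(a\in V).
\]

By Lemma~\ref{lem:residue}(ii), $h=(\wh F-8)/16\bmod2$ has degree at most
three. The product $(-1)^h\wh F$ equals $8$ where $|\wh F|=8$ and $-24$
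where $|\wh F|=24$. In both cases
\[
 -(-1)^{h(a)}\wh F(a)=\frac{\wh F(a)^2-192}{16}.
\]
Sum this identity over $a$. By \eqref{eq:parseval}, \eqref{eq:pairing} and
Theorem~\ref{thm:cubic},
\[
 32\,E(F)-6144=-\sum_xF(x)W_h(x)\le2048+16\,E(F).
\]
Thus $E(F)\le512$, which forces $|F(x)|=1$ for every $x$.
\end{proof}

Combining the proposition with Theorem~\ref{thm:244} gives the obstruction
used in the next two sections.

\begin{corollary}\label{cor:24}
No odd-valued function on $V$ satisfies $\|\wh F\|_\infty\le24$.\qed
\end{corollary}

\section{Excluding small spectral width}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}(a)]
Suppose that $\width(F)<56$. By Lemma~\ref{lem:residue}(i), the width is a
multiple of four, so it is at most $52$. The values of $\wh F$ are even,
and Lemma~\ref{lem:correction} allows us to add any even constant to them.
We may therefore assume that $\max_a\wh F(a)=26$. Then
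\[
 \|\wh F\|_\infty=26,\qquad \wh F\equiv2\pmod4 .
\]
The function $F_-$ of Lemma~\ref{lem:round} has a spectrum consisting of
multiples of $8$ of magnitude at most $28$. Hence
$\|\wh F_-\|_\infty\le24$, contrary to Corollary~\ref{cor:24}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}(b)]
Suppose that $\deg f\le6$ and $\width(F)<64$. By
Lemma~\ref{lem:residue}(iii), the width is a multiple of eight, so it is
at most $56$. Add an even constant to $\wh F$ to obtain an odd-valued
$F_1$ with $\max_a\wh F_1(a)=28$. Then $\|\wh F_1\|_\infty=28$, and
\[
 \wh F_1(a)\equiv c_1+8\,(b\cdot a)\pmod{16}
\]
for some $b\in V$ and some $c_1\equiv4\pmod8$. Equivalently,
$\wh F_1\equiv-4(-1)^\ell\pmod{16}$ for an affine function $\ell$.

By Lemma~\ref{lem:correction}, $\wh F_1-4(-1)^\ell$ is the transform of an
odd-valued function. Its values are congruent to $8$ modulo $16$ and have
magnitude at most $32$, hence at most $24$. This contradicts
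Corollary~\ref{cor:24}.
\end{proof}

\section{Functions within distance four of degree six}
In this section we prove Theorem~\ref{thm:spectral}(c). Assume for
contradiction that $\|\wh F\|_\infty\le30$ and that the reduction of $F$
is $g+\mathbf1_A$, where $\deg g\le6$ and $|A|\le4$.

\subsection{The spectrum modulo sixteen}
The function $F+2\cdot\mathbf1_A$ is odd-valued and has reduction $g$.
Lemma~\ref{lem:residue}(iii) therefore gives
\begin{equation}\label{eq:mod16}
 \wh F(a)\equiv c+8\,(b\cdot a)-2\sum_{x\in A}\chi_x(a)\pmod{16},
 \qquad c\in4\Z .
\end{equation}
If $|A|$ is odd, then $\wh F\equiv2\pmod4$, and we replace $F$ by the
function $F_+$ of Lemma~\ref{lem:round}. Its spectrum is congruent to $4$
modulo $8$ and bounded by $32$, hence by $28$. Its reduction differs from
that of $F$ at one point, so the new set $A$ has even size at most four.
We may thus assume that $|A|$ is even. By \eqref{eq:mod16}, the function
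$z=\wh F/4$ is then integer-valued, and $|z|\le7$.

An invertible affine change of the input preserves all these hypotheses.
Since any four points lie in a three-dimensional flat, we may assume that
$A$ lies in the span $U$ of the first three coordinate vectors. Now
\eqref{eq:mod16} takes the form
\begin{equation}\label{eq:mod4}
 z(a)\equiv t(a_1,a_2,a_3)+2\,(b\cdot a)\pmod4,
 \qquad b_1=b_2=b_3=0,
\end{equation}
where the contribution of the first three coordinates of $b$ has been
absorbed into the integer-valued function $t$. From here on we use only
\eqref{eq:mod4}, the bound $|z|\le7$, and the fact that $F$ is odd-valued.

Call a function $\omega$ on $V$ a \emph{correction} if $2\omega$ is an
integer combination of characters and $|z-\omega|\le6$ everywhere. No
correction exists. Indeed, by Lemma~\ref{lem:correction},
$\wh F-4\omega$ would be the transform of an odd-valued function excluded
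by Corollary~\ref{cor:24}.

Wherever $z(a)$ is odd, define $s(a)\in\{1,-1\}$ by
$s(a)\equiv-z(a)\pmod4$. At these frequencies
\begin{equation}\label{eq:odd-values}
 sz\in\{-5,-1,3,7\},\qquad\text{and hence}\qquad
 |z-s|\le6,\quad z^2\le35+2sz .
\end{equation}
The last inequality is $(7-sz)(5+sz)\ge0$. By
Lemma~\ref{lem:residue}(ii) and \eqref{eq:mod4}, the parity of $z$ is an
affine function of $a_1,a_2,a_3$.

\subsection{Constant parity}
If $z$ is everywhere even, then $\omega=0$ is a correction.

If $z$ is everywhere odd, then $s=(-1)^Q$ with $Q=(\wh F+4)/8\bmod2$. By
Lemma~\ref{lem:residue}(ii), $Q$ has degree at most two. By
\eqref{eq:mod4}, its quadratic part involves only three variables. An
alternating form in three variables has rank at most two, so
$Q=\ell_1\ell_2+\ell_3$ for affine functions $\ell_i$, possibly constant.
Therefore
\[
 2s=(-1)^{\ell_3}
 \bigl(1+(-1)^{\ell_1}+(-1)^{\ell_2}-(-1)^{\ell_1+\ell_2}\bigr),
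\]
and \eqref{eq:odd-values} shows that $\omega=s$ is a correction. Constant
parity is thus impossible.

\subsection{Nonconstant parity}
Make a linear change of the first three variables and, if necessary,
multiply $F$ by $(-1)^{x_3}$. This preserves the form of \eqref{eq:mod4},
and we can arrange that $z(a)\equiv a_3\pmod2$. There are then Boolean
functions $Q,q$ of two variables such that
\begin{equation}\label{eq:halves}
 z(a)\equiv
 \begin{cases}
 -1+2\bigl(Q(a_1,a_2)+b\cdot a\bigr),&a_3=1,\\
 2\bigl(q(a_1,a_2)+b\cdot a\bigr),&a_3=0
 \end{cases}
 \pmod4 .
\end{equation}
On the hyperplane $a_3=1$ we have $s(a)=(-1)^{Q(a_1,a_2)+b\cdot a}$.

If $Q$ is affine, then
\[
 \omega(a)=\tfrac12\bigl(1-(-1)^{a_3}\bigr)(-1)^{Q(a_1,a_2)+b\cdot a}
\]
is a correction. Hence $Q$ has degree two. In particular, its weight is
odd and its four Walsh coefficients are $\pm2$.

The coefficient of $a_1a_2a_3$ in $\wh F$ is divisible by $16$, so its
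coefficient in $z$ is divisible by $4$. This coefficient is the
alternating sum of $z$ over the eight frequencies supported on the first
three coordinates. By \eqref{eq:halves}, it is congruent modulo $4$ to
twice the sum of the weights of $Q$ and $q$. Thus $q$ also has odd weight,
and so it has a zero $(\alpha_1,\alpha_2)$.

Suppose that $b=0$. Define a function of $a_1,a_2,a_3$ by
\[
 \omega(a)=
 \begin{cases}
 (-1)^{Q(a_1,a_2)},&a_3=1,\\
 2,&(a_1,a_2,a_3)=(\alpha_1,\alpha_2,0),\\
 0,&\text{otherwise}.
 \end{cases}
\]
Each coefficient in its expansion in the eight characters $\chi_x$,
$x\in U$, has the form $(\pm2\pm2)/8$. Hence $2\omega$ is an integer
combination of characters. Where $\omega=2$ we have $z\in\{-4,0,4\}$, and
where $\omega=0$ the value of $z$ is even. Together with
\eqref{eq:odd-values}, this gives $|z-\omega|\le6$ everywhere. So $\omega$
is a correction, which is impossible.

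It remains to treat $b\ne0$, where we compare energies instead. By
\eqref{eq:halves}, exactly half of the $256$ frequencies with $a_3=0$
satisfy $4\mid z$. Therefore
\begin{equation}\label{eq:even-energy}
 \sum_{a_3=0}z(a)^2\le128\cdot4^2+128\cdot6^2=6656 .
\end{equation}
The sum $\sum_{a_3=1}s(a)\chi_x(a)$ vanishes unless $x\in b+U$. At these
eight points it has magnitude $2\cdot64=128$. Hence
\[
 \sum_{a_3=1}s(a)z(a)\le32\sum_{x\in b+U}|F(x)|,
\]
and \eqref{eq:odd-values} gives
\begin{equation}\label{eq:odd-energy}
 \sum_{a_3=1}z(a)^2\le8960+64\sum_{x\in b+U}|F(x)| .
\end{equation}
On the other hand, \eqref{eq:parseval} yields
\[
 \sum_az(a)^2=32\,E(F)\ge32\cdot504+32\sum_{x\in b+U}F(x)^2 .
\]
Comparing this with \eqref{eq:even-energy} and \eqref{eq:odd-energy}, we
obtain
\[
 512\le32\sum_{x\in b+U}\bigl(2|F(x)|-F(x)^2\bigr)\le32\cdot8=256 .
\]
This contradiction completes the proof of Theorem~\ref{thm:spectral}.\qed

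\section{Covering radii and norms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:spectral} to $F=(-1)^f$. By \eqref{eq:nl}, part (a)
gives $\rho_r\le242$ for every $r$, and part (b) gives $\rho_r\le240$ for
$r\le6$. The quadratic $x_1x_2+x_3x_4+x_5x_6+x_7x_8$ has nonlinearity
$240$. Kavut and Y\"ucel \cite{KY} exhibit a function $f_0$ of degree
seven and nonlinearity $242$. This determines $\rho_r$ for $2\le r\le9$.

Now let $\mathcal C$ be obtained by repeating each coordinate an odd
number of times, and let $L$ be its length. Given a word $u$, let $F_u(x)$
be the sum of $(-1)^{u_i}$ over the copies $i$ of the coordinate $x$. Then
$F_u$ is odd-valued. The distance from $u$ to the codeword defined by
$a\cdot x+\beta$ is
\[
 \tfrac12\bigl(L-(-1)^\beta\wh F_u(a)\bigr).
\]
Let $i$ be a copy of the coordinate $x=0$, so that $\mathcal C^i_\beta$
consists of the codewords with constant term $\beta$. By
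Theorem~\ref{thm:spectral}(a),
\[
 d_H(u,\mathcal C^i_0)+d_H(u,\mathcal C^i_1)
 =L-\tfrac12\width(F_u)\le L-28 .
\]
Since every multiplicity is odd, some word $u$ has $F_u=(-1)^{f_0}$. Its
distance from $\mathcal C$ is $(L-28)/2$. Therefore
\[
 L-28\le2\rho(\mathcal C)\le N(\mathcal C)\le L-28,
\]
and equality holds throughout. The case $L=512$ gives $N(\RM(1,9))=484$.
\end{proof}

\begin{corollary}[The punctured code]\label{cor:punctured}
The $[511,10,255]$ code obtained by puncturing $\RM(1,9)$ has covering
radius $241$.
\end{corollary}
\begin{proof}
Puncturing lowers the covering radius by at most one, which gives the
lower bound. For the upper bound, we may assume that the deleted
coordinate is $x=0$. Extend a given word to a Boolean function $f$ with
$f(0)=0$. Its distance from the punctured code is
$(511-\|W_f-1\|_\infty)/2$. By Theorem~\ref{thm:spectral}(a), two of the
odd integers $W_f(a)-1$ differ by at least $56$. Hence
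$\|W_f-1\|_\infty\ge29$, and the distance is at most $241$.
\end{proof}

\section{Conclusion}
The lower bound $28$ for the Walsh maximum in nine variables holds for all
odd-valued functions, and it holds for half the width of the spectrum.
This determines the norm of $\RM(1,9)$ and shows that the code is normal
and stable. Within distance four of $\RM(6,9)$ the bound for the Walsh
maximum rises to $32$. In particular, seven is the least degree of a
nine-variable function with nonlinearity above $240$.

We have not settled the question, raised in \cite{WLW}, of whether a
balanced function can have nonlinearity $242$. By
Theorem~\ref{thm:spectral}(c) and the parity of its weight, such a
function would lie at distance at least six from $\RM(6,9)$. We also do
not know whether the radius four in Theorem~\ref{thm:spectral}(c) can be
increased.

\begin{thebibliography}{9}
\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane, \emph{On the covering radius of codes},
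IEEE Trans. Inform. Theory \textbf{31} (1985), 385--401.

\bibitem{Hou96}
X.-D. Hou, \emph{The covering radius of $R(1,9)$ in $R(4,9)$},
Des. Codes Cryptogr. \textbf{8} (1996), 285--292.

\bibitem{Hou97}
X.-D. Hou, \emph{On the norm and covering radius of the first-order
Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{43} (1997),
1025--1027.

\bibitem{HSS}
X.-D. Hou, E.~Sabo and F.~Slaughter, \emph{The covering radius of
$\RM(1,9)$ is precisely $242$}, arXiv:2611.00070, 2026.

\bibitem{KY}
S.~Kavut and M.~D. Y\"ucel, \emph{9-variable Boolean functions with
nonlinearity 242 in the generalized rotation symmetric class},
Inform. and Comput. \textbf{208} (2010), 341--350; the degree-seven
examples are in Section~3.1 of arXiv:0808.0684.

\bibitem{KS}
K.~E. Kilby and N.~J.~A. Sloane, \emph{On the covering radius problem for
codes I. Bounds on normalized covering radius}, SIAM J. Algebraic Discrete
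Methods \textbf{8} (1987), 604--618.

\bibitem{Li}
Y.~Li, \emph{The covering radius of the first-order Reed--Muller code in
nine variables is 242}, arXiv:2611.00890, 2026.

\bibitem{MS}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of
Error-Correcting Codes}, North-Holland, Amsterdam, 1977.

\bibitem{WLW}
Q.~Wang, Y.~Lou and Z.~Wang, \emph{The covering radius of the
Reed--Muller code $\RM(1,9)$ is 242}, arXiv:2610.17871, 2026.
\end{thebibliography}
\end{document}
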